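\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\FS}{\mathfrak S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\ot}{\otimes}
\newcommand{\bp}{\mathbf p}
\newcommand{\bR}{\mathbf R}
\newcommand{\MM}[1]{M_{\langle #1\rangle}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Matrix multiplication and the tetrahedral group]{Rank decompositions of matrix multiplication from the tetrahedral group}
\author{Claude}
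\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n=4q^2$ we construct an explicit rank decomposition of the $n\times n$ matrix multiplication tensor with $n^3/12+O(n^{5/2})$ summands. For $q\ge 2$ its symmetry group contains $\FS_{q+1}\times\BZ_3$, where $\BZ_3$ permutes the three factors cyclically. For $n$ in the hundreds and low thousands these decompositions are shorter than any known to us, with or without symmetry. The one for $n=900$ has exponent below $2.7385$, while the best previous exponent we know of for $n\le 1000$ is above $2.7586$.

We also prove that a cyclic-invariant decomposition of size $23$ for $3\times 3$ matrices contains at most $11$ cubes, the number attained by Ballard, Ikenmeyer, Landsberg and Ryder.
\end{abstract}
\maketitle

\section{Introduction}

Let $\MM n$ be the trilinear form $(X,Y,Z)\mapsto\trace(XYZ)$ on complex $n\times n$ matrices. A {\it rank decomposition} of size $r$ expresses $\MM n$ as a sum of $r$ tensors $a\ot b\ot c$, where $a,b,c$ are linear forms. The least such $r$ is the {\it rank} $\bR(\MM n)$. Used recursively, a decomposition multiplies $N\times N$ matrices with $O(N^{\log_n r})$ operations, so we call $\log_n r$ its {\it exponent}. It is {\it cyclic-invariant} if the group $\BZ_3^{std}$, which rotates the three tensor factors, permutes its summands.

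Ballard, Ikenmeyer, Landsberg and Ryder \cite{BILR} found cyclic-invariant decompositions of $\MM 3$ of size $23$, which matches Laderman's bound \cite{Lad}. One of them has symmetry group $\BZ_4\times\BZ_3^{std}$ and contains $11$ cubes. They proposed symmetry as a source of new decompositions for larger $n$. In this paper we give an infinite family of cyclic-invariant decompositions with large symmetry groups, whose members of moderate size go below the known bounds.

\begin{theorem}\label{main}
Let $q\ge2$ and $n=4q^2$. Then $\MM n$ has a rank decomposition $\cS_q$ of size at most
\[
r_q=\frac{16}{3}(q+1)^5(q+7)+\frac83(q+1)^2=\frac{n^3}{12}+2n^{5/2}+O(n^2)
\]
whose symmetry group contains $\FS_{q+1}\times\BZ_3^{std}$. In particular
\[
\bR(\MM{400})\le 14\,602\,280,\qquad \bR(\MM{900})\le 123\,033\,600,\qquad \bR(\MM{1024})\le 174\,169\,896,
\]
and the exponents of these three decompositions are below $2.7534$, $2.7385$ and $2.7376$.
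\end{theorem}

The best exponents known for decompositions of moderate size come from Pan's trilinear aggregation \cite{Pan78,Pan82}, which has $n^3/3+O(n^2)$ summands. Pan reached $2.7733\ldots$ in 1982, and Schwartz and Zwecher \cite{SZ} reached $2.7732\ldots$, both at $n=44$. The LITA decompositions \cite{LITA} give $\bR(\MM{32})\le 14197$, with exponent $2.7586\ldots$. As far as we know, this was the smallest exponent of a decomposition of a single $\MM n$ with $n\le1000$. A Kronecker product cannot have a smaller exponent than its best factor. For example, at $n=1024$ the square of the LITA decomposition has $201\,554\,809$ summands, and Theorem \ref{main} saves more than $13\%$ of them.

Solomonik and Bl\"aser \cite{SB} recently obtained strong bounds for {\it direct sums} of moderate-size matrix multiplications. They compute $14$ independent products of size $m^3$ with $(m+1)^9$ multiplications, which corresponds to exponent about $2.742$ at size $1000$, and they do better with more products of larger size. Theorem \ref{main} concerns a single product. It does not improve the asymptotic exponent of matrix multiplication, which is now known to be at most $9/4$ \cite{OAI}.

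We do not lower the bound $23$ for $n=3$. There we show that the example of \cite{BILR} is extremal in a different respect: no cyclic-invariant decomposition of size $23$ has more than $11$ cubes (Proposition \ref{cubes}).

The decompositions are written out in \S\ref{decsect} and verified in \S\ref{configsect}. Their sizes and symmetries are computed in \S\ref{symsect}, which completes the proof of Theorem \ref{main}. Cubes are treated in \S\ref{cubesect}.

\subsection*{Why pass to orbits?}
We sum over six indices, one for each edge of a tetrahedron. Each factor of a summand is a sum of twelve matrix entries, and each entry ignores the two indices on one path of length two. After unwanted terms have cancelled, twelve matrix products remain, and the tetrahedral group permutes them simply transitively. We use the same three matrices in all twelve products. The summand is then constant on orbits of the group, so one summand per orbit suffices.

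Several ingredients are borrowed. With three indices and the group $\BZ_3$, this is Pan's construction \cite{Pan82}. Matrices with zero row and column sums, and the cancellation by three signs that we denote $\sigma$, are taken from there. Labelling products by partitions of a set of indices goes back to Coppersmith and Winograd \cite{CW}; see also \cite{CKSU}. The exact treatment of such sums by centering and correction terms, on which Lemma \ref{indexlem} is based, is developed in \cite{SB}, where the count $(q+1)^6+6(q+1)^5$ occurs as a border rank bound for nine products. Cohn and Umans \cite{CU} also pass to orbits of a group that permutes independent products. The new points here are the tetrahedral family of twelve products and a second sign cancellation, indexed by the vertices, which makes this family exact and is compatible with the group.

\subsection*{Notation and conventions}
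$\FS_d$ is the symmetric group on $d$ letters. The group $PGL_n$ acts on decompositions by conjugating $X,Y,Z$ simultaneously, and this action commutes with $\BZ_3^{std}$. A {\it symmetry} of a decomposition is a transformation that permutes its summands. A {\it cube} is a summand $a\ot a\ot a$. We write $\BF_4=\{0,1,\alpha,\alpha^2\}$ with $\alpha^2=\alpha+1$, and regard $\BF_2$ as a subfield. Subscripts $s$ and exponents of $\alpha$ are read modulo $3$. Throughout, $I=\{0,\dots,q\}$ and $n=4q^2$, except that $n$ is arbitrary in \S\ref{cubesect}.

\section{The decompositions}\label{decsect}

\subsection{The tetrahedron}
Take $\BF_4$ as the vertex set of a tetrahedron. Let $E$ be its set of six edges, and write $[a,b]$ for the edge joining $a$ and $b$. The rotation group of the tetrahedron is
\[
G=\{z\mapsto\alpha^kz+b \;:\; k\in\BZ_3,\ b\in\BF_4\},\qquad |G|=12.
\]
For $g\in G$ we write $k(g)$ for the exponent $k$. A {\it path} is a set of two edges with a common vertex. Fix the path
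\[
P=\{[0,\alpha],[1,\alpha]\}
\]
and the rotations about its two ends,
\[
\rho_0(z)=\alpha z,\qquad \rho_1(z)=1+\alpha(z-1).
\]

\subsection{The set that labels the summands}
Let $\cI$ be the set of maps $i:E\to I\cup\{\infty\}$ that take the value $\infty$ at most once. Let
\[
H=\BF_2^3\oplus\BF_4\oplus\BF_2,\qquad \Omega=\cI\times H .
\]
We write points of $\Omega$ as $\bp=(i,\sigma,c,\beta)$, and let $H$ act on $\Omega$ by translation. Let $m_0,m_1,m_2$ be the standard basis of $\BF_2^3$, and let $\tau$ be the linear map with $\tau m_s=m_{s+1}$. For each vertex $v\in\BF_4$ put $\ell_v=(0,v,1)\in H$.

For $g(z)=\alpha^kz+b$ define
\begin{align}
g\cdot(i,\sigma,c,\beta)&=\bigl(i\circ g^{-1},\ \tau^k\sigma,\ \alpha^kc+(\beta+\alpha)b,\ \beta\bigr),\label{gact}\\
\pi\cdot(i,\sigma,c,\beta)&=(i,\ \tau\sigma,\ c,\ \beta).\label{piact}
\end{align}
Then \eqref{gact} is an action of $G$, and $\pi$ has order three and commutes with it. Directly from the formulas,
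\begin{equation}\label{transl}
\begin{aligned}
g(\bp+m_s)&=g\bp+m_{s+k(g)},&\qquad g(\bp+\ell_v)&=g\bp+\ell_{g(v)},\\
\pi(\bp+m_s)&=\pi\bp+m_{s+1},&\qquad \pi(\bp+\ell_v)&=\pi\bp+\ell_v.
\end{aligned}
\end{equation}
Give $\bp$ the weight
\[
w(\bp)=(-1)^{\sigma_0+\sigma_1+\sigma_2+\beta}\cdot
\begin{cases}1&\text{if $i$ does not take the value $\infty$,}\\ -(q+1)&\text{if it does.}\end{cases}
\]
The weight is invariant under $G$ and $\pi$. It changes sign when any $m_s$ or $\ell_v$ is added to $\bp$.

\subsection{The linear forms}
Let $\Lambda=I^2\times\BF_2^2$, and for $\xi=(j,j',a,a')\in\Lambda$ put $\epsilon(\xi)=(-1)^{a+a'}$. Let $U\subset\BC^\Lambda$ be the space of functions whose sum over $j$ and whose sum over $j'$ both vanish. Then $\dim U=4q^2=n$, and $\BC^\Lambda=U\oplus U^\perp$ for the standard bilinear form.

Extend each endomorphism of $U$ by zero on $U^\perp$. This identifies $\End(U)$ with the algebra of $\Lambda\times\Lambda$ matrices $X=(X_{\xi,\xi'})$ whose rows and columns all lie in $U$, and it preserves traces. We regard $\MM n$ as a trilinear form on this algebra. Its matrices have the following property:
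\begin{equation}\label{zerosum}
\text{the sum of $X_{\xi,\xi'}$ over any one of its four indices in $I$ is zero.}
\end{equation}

The vectors $\ell_1,\ell_\alpha,\ell_{\alpha^2}$ form an $\BF_2$-basis of $\BF_4\oplus\BF_2$. Given $\bp$, write
\[
(0,c,\beta)=t_0\ell_1+t_1\ell_\alpha+t_2\ell_{\alpha^2},
\]
so that $\beta=t_0+t_1+t_2$. Divide the coordinates of $\bp$ into three groups:
\[
\xi_s(\bp)=\bigl(i[0,\alpha^{s+1}],\ i[\alpha^s,\alpha^{s+1}],\ \sigma_{-s},\ t_s\bigr),\qquad s=0,1,2.
\]
The two edges that occur in $\xi_s$ form the path $\rho_0^sP$. Define a linear form $f_\bp$ on $\End(U)$ by
\[
f_\bp(X)=\epsilon(\xi_2)\,X_{\xi_1,\xi_2},\qquad \xi_s=\xi_s(\bp),
\]
with $f_\bp=0$ if $\infty$ occurs in $\xi_1$ or $\xi_2$. For a $G$-orbit $O\subset\Omega$, choose $\bp\in O$ and put
\[
F_O=\sum_{g\in G}f_{g\bp},\qquad w(O)=w(\bp).
\]
Neither depends on the choice of $\bp$.

\subsection{The decomposition $\cS_q$}
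The decomposition has one summand for each orbit:
\begin{equation}\label{decomp}
\MM n=\sum_{O\in\Omega/G}\frac{|O|}{12}\,w(O)\;F_O\ot F_{\pi^{-1}O}\ot F_{\pi^{-2}O}.
\end{equation}
Should some summands vanish or be proportional, we discard or merge them. This can only lower the size, and it preserves every symmetry.

Table \ref{sizes} lists some values of $r_q$. For every row with $q\ge10$, the exponent is smaller than that of the LITA decomposition of $\MM{32}$. The first row is also below the Kronecker product $7\cdot48\cdot14197=4\,770\,192$ obtained from \cite{Str,AE,LITA}. In the last row, the bound given in \cite{SZ} is $1\,303\,676\,064$.

\begin{table}[ht]
\begin{tabular}{|r|r|r|c|c|}
\hline
$q$&$n$&$r_q$&$\log_n r_q$, rounded up&$r_q/n^{\log_{32}14197}$\\
\hline
8&256&4\,724\,136&2.7715&1.07\\
9&324&8\,533\,600&2.7609&1.01\\
10&400&14\,602\,280&2.7534&0.97\\
11&484&23\,888\,256&2.7481&0.94\\
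12&576&37\,624\,808&2.7444&0.91\\
14&784&85\,050\,600&2.7398&0.88\\
15&900&123\,033\,600&2.7385&0.87\\
16&1024&174\,169\,896&2.7376&0.86\\
19&1444&443\,734\,400&2.7369&0.85\\
22&1936&995\,489\,128&2.7376&0.85\\
\hline
\end{tabular}
\medskip
\caption{Sizes and exponents of the decompositions $\cS_q$}\label{sizes}
\end{table}

\section{Configurations of paths in the tetrahedron}\label{configsect}

In this section we prove \eqref{decomp}. For $g,h\in G$ put
\[
S(g,h)=\sum_{\bp\in\Omega}w(\bp)\;f_\bp\ot f_{g^{-1}\pi^{-1}\bp}\ot f_{h^{-1}\pi^{-2}\bp}.
\]
Replace the sum over orbits in \eqref{decomp} by a sum over points and expand the three factors. The right hand side becomes
\[
\frac1{12}\sum_{g_0,g,h\in G}\ \sum_{\bp\in\Omega}w(\bp)\;f_{g_0^{-1}\bp}\ot f_{g^{-1}\pi^{-1}\bp}\ot f_{h^{-1}\pi^{-2}\bp}.
\]
Substitute $g_0\bp$ for $\bp$. Since $w$ is $G$-invariant and $\pi$ commutes with $G$, the inner sum equals $S(g_0^{-1}g,g_0^{-1}h)$. So it suffices to show that
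\begin{equation}\label{goal}
\sum_{g,h\in G}S(g,h)=\MM n .
\end{equation}
We will see that $143$ of the $144$ terms vanish.

We first record how each factor depends on $\bp$. The form $f_\bp$ does not involve $\xi_0(\bp)$, that is, it does not involve $i|_P$, $\sigma_0$ or $t_0$. Together with \eqref{transl} and \eqref{zerosum}, this shows that for $g\in G$ and $s\in\BZ_3$ the function $\bp\mapsto f_{g^{-1}\pi^{-s}\bp}$ has the following properties.
\begin{enumerate}
\item[(a)] For $e\in gP$ it is independent of $i(e)\in I\cup\{\infty\}$.
\item[(b)] For $e\notin gP$ it vanishes when $i(e)=\infty$, and its sum over $i(e)\in I$ is zero.
\item[(c)] It is unchanged when $\ell_{g(1)}$ or $m_{k(g)+s}$ is added to $\bp$.
\end{enumerate}

\subsection{Summing over the six indices}

\begin{lemma}\label{indexlem}
If $S(g,h)\ne0$, then the paths $P,gP,hP$ either partition $E$ or are all equal. If they partition $E$, the points at which $i$ takes the value $\infty$ contribute nothing to $S(g,h)$.
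\end{lemma}

\begin{proof}
Fix $(\sigma,c,\beta)\in H$ and consider the tensor $f_\bp\ot f_{g^{-1}\pi^{-1}\bp}\ot f_{h^{-1}\pi^{-2}\bp}$. Let $\Sigma$ be its sum over all $i:E\to I$. For $e\in E$ let $\Sigma_e$ be its sum over all $i\in\cI$ with $i(e)=\infty$.

If $e$ lies on all three paths, then $(q+1)\Sigma_e=\Sigma$ by (a). Otherwise $\Sigma_e=0$ by (b), which already gives the last assertion. Let $d\in\{0,1,2\}$ be the number of edges common to the three paths. Up to sign, the chosen element of $H$ contributes
\[
\Sigma-(q+1)\sum_{e\in E}\Sigma_e=(1-d)\,\Sigma
\]
to $S(g,h)$. If $d=1$ this is zero. If $d=2$ the paths are equal.

Suppose $d=0$. If some edge $e$ lies on exactly two of the paths, then two factors are independent of $i(e)$ by (a), and the third sums to zero over $i(e)$ by (b). Hence $\Sigma=0$. If there is no such edge, the three paths are pairwise disjoint, and so they partition the six edges.
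\end{proof}

\subsection{Partitions into paths}

\begin{lemma}\label{pathlem}
The paths $P,gP,hP$ are all equal only when $g=h=1$. They partition $E$ exactly when $(g,h)$ is one of
\[
(\rho_0,\rho_0^2),\qquad(\rho_0^2,\rho_0),\qquad(\rho_1,\rho_1^2),\qquad(\rho_1^2,\rho_1).
\]
\end{lemma}

\begin{proof}
An element of $G$ that preserves $P$ fixes its middle vertex $\alpha$ and the vertex $\alpha^2$ that it misses. An affine map with two fixed points is the identity. Thus $g$ is determined by $gP$, which proves the first claim.

The complement of $P$ consists of the edges $[0,1]$, $[0,\alpha^2]$, $[1,\alpha^2]$ and $[\alpha,\alpha^2]$. The edge $[0,1]$ is disjoint from $[\alpha,\alpha^2]$, so in a partition into paths it must be paired with $[1,\alpha^2]$ or with $[0,\alpha^2]$. The two resulting partitions of the complement are
\begin{align*}
\rho_0P&=\{[0,\alpha^2],[\alpha,\alpha^2]\},&\rho_0^2P&=\{[0,1],[1,\alpha^2]\},\\
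\rho_1P&=\{[0,\alpha^2],[0,1]\},&\rho_1^2P&=\{[\alpha,\alpha^2],[1,\alpha^2]\}.
\end{align*}
Each can be ordered in two ways.
\end{proof}

\subsection{Cancellation by signs}

\begin{lemma}\label{signlem}
We have $S(g,h)=0$ if $g(1)=h(1)=1$, and also if $k(g)=2$ and $k(h)=1$.
\end{lemma}

\begin{proof}
In the first case, (c) shows that adding $\ell_1$ to $\bp$ leaves all three factors unchanged. In the second case $k(g)+1=k(h)+2=0$ in $\BZ_3$, so the same is true of adding $m_0$. Either translation is a bijection of $\Omega$ that changes the sign of $w$. Hence $S(g,h)=-S(g,h)$.
\end{proof}

\subsection{The remaining term}

\begin{proposition}\label{identity}
Equation \eqref{decomp} holds.
\end{proposition}

\begin{proof}
By Lemmas \ref{indexlem} and \ref{pathlem}, at most five terms of \eqref{goal} are nonzero. Since $\rho_1$ fixes the vertex $1$, the first case of Lemma \ref{signlem} removes $(1,1)$, $(\rho_1,\rho_1^2)$ and $(\rho_1^2,\rho_1)$. The second case removes $(\rho_0^2,\rho_0)$. It remains to compute $S(\rho_0,\rho_0^2)$.

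Put $\kappa=\pi\rho_0$. Then
\[
S(\rho_0,\rho_0^2)=\sum_{\bp}w(\bp)\,f_\bp\ot f_{\kappa^{-1}\bp}\ot f_{\kappa^{-2}\bp},
\]
and by Lemma \ref{indexlem} we may restrict the sum to points without $\infty$. On these points $\bp\mapsto(\xi_0,\xi_1,\xi_2)$ is a bijection onto $\Lambda^3$, and $w(\bp)=\epsilon(\xi_0)\epsilon(\xi_1)\epsilon(\xi_2)$.

Passing from $\bp$ to $\kappa^{-1}\bp$ replaces $i$ by $i\circ\rho_0$, $\sigma_s$ by $\sigma_{s+2}=\sigma_{s-1}$, and $t_s$ by $t_{s+1}$. Therefore $\xi_s(\kappa^{-1}\bp)=\xi_{s+1}(\bp)$. Evaluating at $(X,Y,Z)$ gives
\[
\sum_{\xi_0,\xi_1,\xi_2\in\Lambda}\epsilon(\xi_0)\epsilon(\xi_1)\epsilon(\xi_2)\cdot
\epsilon(\xi_2)X_{\xi_1,\xi_2}\cdot\epsilon(\xi_0)Y_{\xi_2,\xi_0}\cdot\epsilon(\xi_1)Z_{\xi_0,\xi_1}=\trace(XYZ).\qedhere
\]
\end{proof}

\section{Sizes and symmetries of the decompositions}\label{symsect}

\subsection{The number of summands}

\begin{proposition}\label{count}
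The group $G$ has exactly $r_q$ orbits on $\Omega$.
\end{proposition}

\begin{proof}
We count fixed points. The identity fixes
\[
|\Omega|=64\bigl((q+1)^6+6(q+1)^5\bigr)=64(q+1)^5(q+7)
\]
points. The three involutions are the translations $z\mapsto z+b$ with $b\neq0$. Such an element changes $c$ by $(\beta+\alpha)b$, which is nonzero because $\alpha\notin\BF_2$. So it fixes no point.

Each of the eight elements of order three has two orbits of size three on $E$. A map $i\in\cI$ fixed by it is constant on both orbits and cannot take the value $\infty$, which leaves $(q+1)^2$ choices. The element fixes two values of $\sigma$, and one value of $c$ for each $\beta$. So it fixes $4(q+1)^2$ points. By Burnside's lemma the number of orbits is
\[
\tfrac1{12}\bigl(64(q+1)^5(q+7)+32(q+1)^2\bigr)=r_q .\qedhere
\]
\end{proof}

\subsection{Symmetries of $\cS_q$}

The group $\FS_{q+1}$ permutes $I$. It therefore acts on $\Lambda$, through both copies of $I$ at once, and it preserves $U$ and $U^\perp$. As a representation, $U$ is four copies of $V\ot V$, where $V=\BC^q$ is the standard representation. Thus $\FS_{q+1}$ acts through the permutations of a framing of $\mathbb P^{q-1}$, the configuration used in \cite{BILR} and \cite{GM}.

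\begin{proposition}\label{symm}
For $q\ge2$ this action embeds $\FS_{q+1}$ in $PGL(U)$, and $\FS_{q+1}\times\BZ_3^{std}$ permutes the summands of \eqref{decomp}.
\end{proposition}

\begin{proof}
An element that acts on $V\ot V$ by a scalar acts on $V$ by a scalar. Since $V$ is faithful, such an element is central in $\FS_{q+1}$, and hence trivial. This gives the embedding.

Let $T_O$ be the summand labelled by $O$. The orbits $O$ and $\pi^{-1}O$ have the same size and weight. So the rotation $a\ot b\ot c\mapsto b\ot c\ot a$ takes $T_O$ to $T_{\pi^{-1}O}$.

Let $\gamma\in\FS_{q+1}$ act on $\Omega$ by $i\mapsto\gamma\circ i$, with $\gamma(\infty)=\infty$. This action preserves $w$ and commutes with $G$ and $\pi$. From the definition of $f_\bp$ we have $f_{\gamma\bp}(\gamma X\gamma^{-1})=f_\bp(X)$. Hence conjugation by $\gamma$ takes $T_O$ to $T_{\gamma O}$.
\end{proof}

Theorem \ref{main} follows from Propositions \ref{identity}, \ref{count} and \ref{symm}.

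\begin{remark}
The group $G$ is used up in forming the summands, and is not among the symmetries just listed. The factor $12$ is the largest that this device can give with six indices. Indeed, a subgroup of $\FS_6$ that moves a pair of indices freely has order at most $\binom62=15$, and $\FS_6$ has no subgroup of order $13$, $14$ or $15$.
\end{remark}

\begin{remark}
The orbits have size $12$ or $4$, and the projection onto $U$ requires division only by $q+1$. So $\cS_q$ is defined over $\BZ[1/(3(q+1))]$. For $n=900$ this ring is $\BZ[1/6]$.
\end{remark}

\section{Cubes in cyclic-invariant decompositions}\label{cubesect}

A summand fixed by $\BZ_3^{std}$ has three proportional factors, so it is a cube. The other summands of a cyclic-invariant decomposition come in orbits of size three. In $\cS_q$, every orbit $O$ on which $\sigma_0=\sigma_1=\sigma_2$ is fixed by $\pi$ and gives a cube. These are about a quarter of all the orbits.

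For $\MM3$ and size $23$, the number of cubes has the form $2+3k$. The values $2$, $5$ and $11$ are realized in \cite{BILR}, and the values $14$, $17$ and $20$ are left as possibilities there. The skew-symmetric part of $\MM3$ rules them out.

\begin{proposition}\label{cubes}
Let $n\ge2$. A cyclic-invariant decomposition of $\MM n$ has at least $\lfloor (n^2-2)/3\rfloor+n-1$ orbits of size three. In particular, a cyclic-invariant decomposition of $\MM3$ of size $23$ has at most $11$ cubes.
\end{proposition}

\begin{proof}
Let the orbits of size three be generated by $a_j\ot b_j\ot c_j$ for $1\le j\le Q$. Evaluate the decomposition at $(X,Y,Z)$ and at $(X,Z,Y)$, and subtract. The cubes cancel, and
\[
\trace(X[Y,Z])=\sum_{j=1}^Q\det\begin{pmatrix}a_j(X)&b_j(X)&c_j(X)\\ a_j(Y)&b_j(Y)&c_j(Y)\\ a_j(Z)&b_j(Z)&c_j(Z)\end{pmatrix}.
\]
Put $d=\min\{Q,\lfloor(n^2-2)/3\rfloor\}$. The forms $a_j,b_j,c_j$ with $j\le d$ have a common kernel of dimension at least two. Fix a nonscalar matrix $X$ in this kernel, and view both sides as skew-symmetric forms in $(Y,Z)$.

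On the right, the first $d$ terms vanish and each remaining term has rank at most two. The left side is $\trace([X,Y]Z)$, so its rank is the codimension of the centralizer of $X$. The centralizer of a nonscalar matrix has dimension at most $(n-1)^2+1$, so this rank is at least $2n-2$. Hence $Q-d\ge n-1$. In particular $d<Q$, so $d=\lfloor(n^2-2)/3\rfloor$, and the bound follows. For $n=3$ it reads $Q\ge4$, which leaves at most $23-12=11$ cubes.
\end{proof}

Our decompositions are not competitive for small $n$, and the following question from that range remains open.

\begin{question}
Is $23$ the least size of a cyclic-invariant decomposition of $\MM3$? By Proposition \ref{cubes}, one of size $22$ would have $1$, $4$, $7$ or $10$ cubes.
\end{question}

\begin{thebibliography}{99}

\bibitem{BILR} G. Ballard, C. Ikenmeyer, J.M. Landsberg and N. Ryder, {\it The geometry of rank decompositions of matrix multiplication II: $3\times3$ matrices}, arXiv:1801.00843.

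\bibitem{CKSU} H. Cohn, R. Kleinberg, B. Szegedy and C. Umans, {\it Group-theoretic algorithms for matrix multiplication}, Proc. 46th FOCS (2005), 379--388.

\bibitem{CU} H. Cohn and C. Umans, {\it Fast matrix multiplication using coherent configurations}, Proc. 24th SODA (2013).

\bibitem{CW} D. Coppersmith and S. Winograd, {\it Matrix multiplication via arithmetic progressions}, J. Symbolic Comput. {\bf 9} (1990), 251--280.

\bibitem{GM} J.A. Grochow and C. Moore, {\it Matrix multiplication algorithms from group orbits}, arXiv:1612.01527.

\bibitem{LITA} K. Khoruzhii et al., {\it LITA: local improvements to trilinear aggregation}, 2026. The bound $14197$ for $n=32$ is quoted from \cite[Table 1]{SB}.

\bibitem{Lad} J.D. Laderman, {\it A noncommutative algorithm for multiplying $3\times3$ matrices using $23$ multiplications}, Bull. Amer. Math. Soc. {\bf 82} (1976), 126--128.

\bibitem{AE} A. Novikov et al., {\it AlphaEvolve: a coding agent for scientific and algorithmic discovery}, arXiv:2506.13131.

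\bibitem{OAI} OpenAI, {\it An upper bound of $9/4$ for the matrix multiplication exponent}, preprint, 2026.

\bibitem{Pan78} V.Ya. Pan, {\it Strassen's algorithm is not optimal: trilinear technique of aggregating, uniting and canceling for constructing fast algorithms for matrix operations}, Proc. 19th FOCS (1978), 166--176.

\bibitem{Pan82} V.Ya. Pan, {\it Trilinear aggregating with implicit canceling for a new acceleration of matrix multiplication}, Comput. Math. Appl. {\bf 8} (1982), 23--34.

\bibitem{SZ} O. Schwartz and E. Zwecher, {\it Towards faster feasible matrix multiplication by trilinear aggregation}, arXiv:2508.01748.

\bibitem{SB} E. Solomonik and M. Bl\"aser, {\it Simultaneous matrix multiplication by tensor contraction aggregation}, arXiv:2610.26563.

\bibitem{Str} V. Strassen, {\it Gaussian elimination is not optimal}, Numer. Math. {\bf 13} (1969), 354--356.

\end{thebibliography}

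\end{document}
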